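\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}

\title{Adaptive posterior contraction for bandable covariance matrices under the spectral norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandable matrices are a standard model for the covariance of ordered variables, and their minimax rate of estimation under the spectral norm has been known since 2010. The rates available for posterior distributions are slower, and the usual testing argument cannot close the gap in high dimensions. We propose an explicit prior that writes the precision matrix as a random sum of rank-one spikes on windows of many widths. For well-conditioned matrices, the posterior contracts at the exact minimax rate under the spectral norm, for both the covariance and the precision matrix. It adapts to every decay exponent and allows $\log p=o(n)$. The same posterior is also optimal under the Frobenius norm unless $p$ is exponentially large. When the exponent is known, we show that a conjugate prior with exact and fast posterior sampling attains the spectral norm rate.
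\end{abstract}

\section{Introduction}

When variables have a natural order, such as time or position along a chromosome, their covariances usually decay away from the diagonal. Bickel and Levina (2008) showed that this bandable structure allows consistent estimation under the spectral norm when the dimension $p$ is far larger than the sample size $n$. Cai, Zhang and Zhou (2010) found the minimax rate. Cai and Yuan (2012) attained it with a block thresholding estimator that does not need to know the speed of decay, and Hu and Negahban (2017) obtained the same rate for bandable precision matrices.

The Bayesian theory is much less complete. The general method of Ghosal, Ghosh and van der Vaart (2000) compares the error of a test with the prior mass of a Kullback--Leibler neighborhood of the truth. For matrices of bandwidth $k$, the logarithm of this mass is typically of order $-pk$, while a test for a spectral norm deviation of size $\sqrt{k/n}$ has error exponent only of order $k$. Hoffmann, Rousseau and Schmidt-Hieber (2015) show that mismatches of this kind defeat the method. Lee, Lee and Lee (2023) point out the absence of optimality results for priors on banded covariances, and Maleki et al.\ (2026, Section 6.4) list covariance estimation under this norm among the remaining challenges for posterior contraction. We study the following question: Can one write down a prior whose posterior contracts at the minimax rate under the spectral norm over the bandable classes, without knowing the speed of decay?

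We answer it affirmatively for matrices with eigenvalues bounded above and below. One prior gives the minimax rate, with no logarithmic loss, for every decay exponent $\alpha>0$ and for both the covariance matrix and its inverse. It also gives the different minimax rate of the Frobenius loss. As far as we know, no explicit prior was previously shown to attain the spectral norm rate in high dimensions, even for known $\alpha$.

The solution has two ingredients. The first is the design that Gao and Zhou (2015) introduced for sparse PCA. Their prior is a sum of a random number of rank-one spikes on small supports, and the spikes are bounded away from zero so that the posterior can identify how many are present. They control the spectral norm through principal submatrices and then refine to a Frobenius bound. A bandable matrix has full rank, but an error in the spectral norm is always witnessed by a single direction, so spikes remain the right building blocks. We place signed spikes on windows of all widths and set the size of each spike at the noise level of its window. The second ingredient replaces the prior mass condition. Adding one spike changes the prior by a known factor and the likelihood by an explicit one, and this forces the posterior to fit the data on every window. A monotonicity property of Markov completions then shows that unnecessarily wide spikes are never worth their prior cost.

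Several of the tools have precedents. The windows follow Cai and Yuan (2012), and the prior plays the role that the spike and slab prior of Hoffmann, Rousseau and Schmidt-Hieber (2015) plays for the supremum norm. Shifting the parameter inside the posterior integral is central to Castillo (2014); our version is an identity of the type of Nguyen and Zessin (1979). The exclusion of wide spikes is a posterior analogue of the primal--dual witness argument of Wainwright (2009). Markov completions go back to Dempster (1972), and inversion of local blocks is used by Hu and Negahban (2017).

The closest Bayesian results are the following. Gao and Zhou (2016) and Lee and Lee (2018) treat unstructured covariance matrices, for which consistency requires $p=o(n)$. Banerjee and Ghosal (2014) use a $G$-Wishart prior of given bandwidth $k$ and obtain a bound, in the $\ell_\infty$ operator norm, with stochastic term $k^{5/2}\sqrt{\log p/n}$. Lee and Lee (2021) use a banded Cholesky prior, and their spectral norm bound also exceeds $\sqrt{(k+\log p)/n}$ by a power of $k$. Lee, Lee and Lee (2023) come within logarithmic factors of the minimax rate by banding draws from an inverse-Wishart posterior. Their output is a transformed posterior rather than the posterior of a prior, and their bounds use a bandwidth chosen for the class.

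Section \ref{sec:model} defines the parameter spaces. Section \ref{sec:main} gives the prior and the main results. Section \ref{sec:disc} treats the Frobenius norm and a conjugate prior, and records what remains open. The proofs are in Section \ref{sec:proof}.

\section{The bandable model}\label{sec:model}

We observe $X^n=(X_1,\dots,X_n)$, drawn independently from $P_\Sigma=N(0,\Sigma)$ on $\mathbb{R}^p$, where $p\ge2$ and $\log p\le n$. Write $\Sigma=(\sigma_{il})$ and $\Omega=\Sigma^{-1}=(\omega_{il})$. Let $\mathcal S(K)$ be the set of symmetric matrices with eigenvalues in $[K^{-1},K]$, where $K>1$ is a known constant. For $\alpha,L>0$, the two usual bandable classes are
\begin{align*}
\mathcal F(\alpha,L)&=\Bigl\{\Sigma\in\mathcal S(K):\ \max_l\sum_{i:|i-l|>k}|\sigma_{il}|\le Lk^{-\alpha}\text{ for all }k\ge1\Bigr\},\\
\mathcal G(\alpha,L)&=\bigl\{\Sigma\in\mathcal S(K):\ |\sigma_{il}|\le L|i-l|^{-\alpha-1}\text{ for all }i\ne l\bigr\}.
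\end{align*}
Note that $\mathcal G(\alpha,L)\subset\mathcal F(\alpha,2L/\alpha)$. By Cai, Zhang and Zhou (2010), the minimax risk over $\mathcal F(\alpha,L)$ under the squared spectral norm is of order
\begin{equation}\label{eq:rate}
\eps^2=\min\Bigl\{n^{-2\alpha/(2\alpha+1)}+\frac{\log p}{n},\ \frac pn\Bigr\}.
\end{equation}
Over $\mathcal G(\alpha,L)$, the minimax risk for the loss $p^{-1}\|\cdot\|_F^2$ is of order $\min\{n^{-(2\alpha+1)/(2\alpha+2)},p/n\}$. The least favorable matrices are small perturbations of the identity, so the eigenvalue constraint does not change these rates. A draw from a posterior is a randomized estimator, and hence they are also the benchmarks for posterior contraction.

Our prior is placed on the precision matrix. We measure how well a symmetric matrix $M$ can be banded by
\[
\beta_k(M)=\min\bigl\{\|M-M'\|:\ M'\text{ symmetric},\ M'_{il}=0\text{ for }|i-l|>k\bigr\}.
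\]
If $\Omega\in\mathcal F(\alpha,L)$, then $\beta_k(\Omega)\le Lk^{-\alpha}$. Decay of $\Sigma$ also passes to $\Omega$.

\begin{proposition}\label{prop:inverse}
If $\Sigma\in\mathcal F(\alpha,L)$, then $\beta_k(\Omega)\le Ck^{-\alpha}$ for all $k\ge1$. If $\Sigma\in\mathcal G(\alpha,L)$, then also $p^{-1}\sum_{|i-l|>k}\omega_{il}^2\le Ck^{-2\alpha-1}$. The constant $C$ depends only on $(\alpha,L,K)$.
\end{proposition}

Facts of this kind are known; see Jaffard (1990) and Gr\"ochenig and Klotz (2010). We give a short proof in Section \ref{sec:inverse}.

\subsection{Notation}

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\langle M,M'\rangle=\operatorname{tr}(MM')$ for symmetric matrices. The sample covariance is $S=n^{-1}\sum_iX_iX_i^T$. The random precision matrix under a prior is $\Theta$, and $\Gamma=\Theta^{-1}$. The symbol $P_\Sigma^n$ denotes both probability and expectation. Constants $C_K$ and $c_K$ are positive, depend only on $K$ and may change from line to line.

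For an integer $h\ge1$, split $\{1,\dots,p\}$ into consecutive blocks $B_1,\dots,B_m$ of size $h$, the last of which may be shorter. The \emph{windows} of scale $h$ are the sets $W_b=B_b\cup B_{b+1}$. If $m=1$, the only window is $B_1$. Let $\mathcal W_h$ be the collection of windows, and put
\[
\|M\|_{[h]}=\max_{W\in\mathcal W_h}\|M_{WW}\|,\qquad t_h=\sqrt{h/n}.
\]
Let $\mathcal L_h$ be the space of symmetric matrices that vanish outside the squares $W\times W$, $W\in\mathcal W_h$. These are the block tridiagonal matrices, and they include all symmetric matrices of bandwidth $h$. When the scale is fixed, $M^\perp$ denotes $M$ with the entries in these squares set to zero. Since $M-M^\perp$ consists of three block diagonals, $\|M^\perp\|\le4\|M\|$.

\section{The prior and the main results}\label{sec:main}

The prior has two constants, a number $A>0$ and an integer $R\ge2$. Its set of scales is
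\[
\mathcal H=\bigl\{R^j\lceil\log p\rceil:\ j=0,1,2,\dots\bigr\}\cap[1,n].
\]
A random precision matrix is generated as follows.
\begin{enumerate}
\item[(1)] For each $h\in\mathcal H$ and $W\in\mathcal W_h$, independently draw a count $N_{h,W}$ from the geometric distribution with probabilities $(1-e^{-Ah})e^{-Ahm}$, $m=0,1,2,\dots$.
\item[(2)] On each pair $(h,W)$, draw $N_{h,W}$ independent \emph{spikes} $\zeta t_huu^T$. Here $\zeta$ is a uniform sign, and $u$ is uniform on the unit vectors supported in $W$.
\item[(3)] Let $\Theta$ be the identity matrix plus the sum of all spikes.
\end{enumerate}
Denote by $Q$ the law of this experiment, and also its expectation. The prior $\Pi$ is $Q$ conditioned on $\Theta$ being positive definite. With the likelihood
\[
f(\Theta)=\det(\Theta)^{n/2}\exp\Bigl(-\frac n2\langle S,\Theta\rangle\Bigr)\I\{\Theta\succ0\},
\]
the posterior is $\Pi(F|X^n)=Q[\I_Ff(\Theta)]/Q[f(\Theta)]$.

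\begin{remark}
A spike of scale $h$ has size $t_h$, which is the order of the sampling error of $S$ on a window of that scale. It costs $Ah$ in log prior probability. Larger features are built from many spikes. The prior depends on neither $\alpha$ nor $L$.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ and $R$ exceed a constant that depends only on $K$. For every $\alpha,L>0$, there are $M,c>0$, depending only on $(\alpha,L,K,A,R)$, such that whenever the rate in \eqref{eq:rate} satisfies $\eps\le c$,
\[
\sup_\Sigma P_\Sigma^n\,\Pi\bigl(\|\Gamma-\Sigma\|\vee\|\Theta-\Omega\|>M\eps\,\big|\,X^n\bigr)\le4\exp(-n\eps^2).
\]
The supremum is over all $\Sigma$ with $\Sigma\in\mathcal F(\alpha,L)$ or $\Sigma^{-1}\in\mathcal F(\alpha,L)$.
\end{theorem}

There is no lower bound on $\alpha$, and $p$ may be any size with $\log p/n$ small. The theorem follows from a bound at each individual matrix, which also shows that the posterior does not overestimate the bandwidth by more than a constant factor.

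\begin{theorem}\label{thm:oracle}
There is a constant $B$, depending only on $K$, such that the following holds for all $A,R\ge B$. Let $\Sigma\in\mathcal S(K)$, and let $k\ge\log p$ be an integer with
\[
\beta_k(\Omega)\le\sqrt{k/n}\qquad\text{and}\qquad\eps_k:=A\sqrt{Rk/n}\le1/B.
\]
Let $F_k$ be the event that $\|\Gamma-\Sigma\|\vee\|\Theta-\Omega\|\le B\eps_k$ and $\Theta_{il}=0$ for all $|i-l|\ge2Rk$. Then
\[
P_\Sigma^n\,\Pi(F_k^c|X^n)\le4e^{-k}.
\]
\end{theorem}

\begin{remark}
If $K$ is unknown, one may let $A=R$ tend to infinity arbitrarily slowly. By Theorem \ref{thm:oracle}, this multiplies the rate by $A^{3/2}$.
\end{remark}

\begin{remark}
The distribution of the data enters the proofs of Theorems \ref{thm:main}, \ref{thm:oracle} and \ref{thm:frob} only through the probability of the event \eqref{eq:event} below. That bound also holds for centered sub-Gaussian observations when $A$ is large in terms of their sub-Gaussian norm [Vershynin (2012), Theorem 5.39 and Remark 5.40]. The three theorems therefore remain valid when the Gaussian likelihood is misspecified in this way.
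\end{remark}

\section{Discussion}\label{sec:disc}

Section \ref{sec:frob} gives the rate of the same posterior under the Frobenius norm. Section \ref{sec:conj} describes a conjugate prior for known $\alpha$, and Section \ref{sec:remarks} comments on the design and its limits.

\subsection{Posterior convergence under the Frobenius norm}\label{sec:frob}

Over $\mathcal G(\alpha,L)$, tapering estimators need different bandwidths for the two norms [Cai, Zhang and Zhou (2010)]. The posterior handles both at once.

\begin{theorem}\label{thm:frob}
In the setting of Theorem \ref{thm:oracle}, for every integer $k'$ with $\log p\le k'\le k$,
\[
P_\Sigma^n\,\Pi\Bigl(\frac1p\|\Gamma-\Sigma\|_F^2>C_K\Bigl(\eps_{k'}^2+\frac1p\sum_{|i-l|>k'}\omega_{il}^2\Bigr)\,\Big|\,X^n\Bigr)\le8e^{-k'}.
\]
\end{theorem}

For $\Sigma\in\mathcal G(\alpha,L)$, take $k'=\lceil\min\{n^{1/(2\alpha+2)}+\log p,\ p\}\rceil$ and apply Proposition \ref{prop:inverse}. The posterior then contracts in the loss $p^{-1}\|\cdot\|_F^2$ at the rate
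\[
\min\Bigl\{n^{-(2\alpha+1)/(2\alpha+2)}+\frac{\log p}n,\ \frac pn\Bigr\}.
\]
This is the minimax rate whenever $\log p\le n^{1/(2\alpha+2)}$.

\subsection{A conjugate prior for known decay}\label{sec:conj}

If adaptation is not required, a single scale $k$ is enough. Let $\Pi_k$ have Lebesgue density proportional to
\[
\det(\Theta)^{1/2}\exp\{-\operatorname{tr}(\Theta)/2\}
\]
on the positive definite matrices in $\mathcal L_k$. This is the $G$-Wishart prior for the decomposable graph whose cliques are the windows of scale $k$. The graph differs from the band graph of Banerjee and Ghosal (2014) in that each coordinate lies in at most two cliques.

\begin{theorem}\label{thm:conj}
If $\Sigma\in\mathcal S(K)$ and $\log p\le k\le c_Kn$, then
\[
P_\Sigma^n\,\Pi_k\Bigl(\|\Gamma-\Sigma\|\vee\|\Theta-\Omega\|>C_K\bigl(\sqrt{k/n}+\beta_k(\Omega)\bigr)\,\Big|\,X^n\Bigr)\le2e^{-k}.
\]
\end{theorem}

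By Proposition \ref{prop:inverse}, the choice $k=\lceil n\eps^2\rceil$ gives the minimax rate \eqref{eq:rate}. This choice uses $\alpha$, but neither $L$ nor $K$. The posterior is hyper inverse Wishart, so it can be sampled exactly, one clique at a time [Carvalho, Massam and West (2007)]. Computing the submatrices $S_{WW}$ takes $O(npk)$ operations, and each draw of $\Theta$ takes $O(pk^2)$.

\subsection{Further remarks on the prior}\label{sec:remarks}

It is natural to try to adapt by mixing the priors $\Pi_k$ over $k$. The following heuristic explains why we do not. Doubling $k$ adds order $pk$ parameters, while a rank-one deviation of size $\sqrt{k/n}$ changes the log likelihood only by order $k$. The marginal likelihood should therefore overlook deviations that matter for the spectral norm. A spike fits such a deviation at a cost of order $k$.

Three questions remain open. We do not know a polynomial time sampler for the adaptive posterior. We use a lower bound on the eigenvalues, which the frequentist theory for $\Sigma$ does not need. Finally, if $\Sigma$ rather than $\Omega$ is exactly $k$-banded, the Neumann series of Section \ref{sec:inverse} and Theorem \ref{thm:oracle} give the squared rate $\{k\log(n/k)+\log p\}/n$. For that smaller class, this misses the minimax rate by a logarithmic factor.

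\section{Proofs}\label{sec:proof}

Fix a scale $h\in\mathcal H$ and write $t=t_h$. Call a spike \emph{wide} if its scale exceeds $h$, and \emph{narrow} otherwise. Let $\Theta_0$ be the identity plus the narrow spikes. Every window of a smaller scale lies in a window of scale $h$, so $\Theta_0\in\mathcal L_h$. Let $\xi$ be the configuration of wide spikes, $T$ their sum and $w$ the sum of their scales. Then $\Theta=\Theta_0+T$, and $\Theta_0$ is independent of $\xi$ under $Q$.

For any fixed symmetric matrix $T$, define
\[
Z(T)=Q[f(\Theta_0+T)].
\]
This is finite, since $f$ grows at most polynomially and $\|\Theta_0\|$ has all moments. It is positive, since with positive probability the spikes of the smallest scale make $\Theta_0$ exceed any given multiple of $I$. Let $\Pb_T$ and $\E_T$ refer to the law of $\Theta=\Theta_0+T$ after reweighting $Q$ by $f(\Theta)/Z(T)$. This is the posterior of $\Theta$ given the wide spikes. The argument has three steps.
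\begin{enumerate}
\item[(1)] Show that a matrix with inverse in $\mathcal L_h$ is determined stably, in the spectral norm, by its submatrices on the windows.
\item[(2)] Show that under $\Pb_T$, whatever $T$ is, $\Gamma$ is close to $S$ on every window of scale $h$.
\item[(3)] Show that $Z(T)/Z(0)$ is too small to pay for the prior cost of wide spikes.
\end{enumerate}

For $\Gamma\succ0$, let $\Gamma^\circ$ be the covariance of the Gaussian Markov chain on the blocks $B_1,\dots,B_m$ that has the same window marginals as $N(0,\Gamma)$. Its density is the product of the window densities divided by the product of the densities of the interior blocks. Thus $\Gamma^\circ-\Gamma$ vanishes on all windows, and
\begin{equation}\label{eq:completion}
(\Gamma^\circ)^{-1}=\sum_{W\in\mathcal W_h}\bigl[(\Gamma_{WW})^{-1}\bigr]^0-\sum_{b=2}^{m-1}\bigl[(\Gamma_{B_bB_b})^{-1}\bigr]^0\in\mathcal L_h,
\end{equation}
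where $[\cdot]^0$ denotes padding with zeros [Lauritzen (1996), Chapter 5]. Call $\Gamma\succ0$ \emph{$\kappa$-regular} if every $\Gamma_{WW}$ has its eigenvalues in $[\kappa^{-1},\kappa]$. The first two lemmas apply to any block size $h$.

\begin{lemma}\label{lem:completion}
Let $\Gamma\succ0$, $\Theta=\Gamma^{-1}$ and $\kappa\ge1$. Then the following hold, with $C_\kappa$ depending only on $\kappa$.
\begin{enumerate}
\item[(a)] $\langle\Gamma^\circ-\Gamma,\Theta^\perp\rangle\ge0$. If $\Theta\in\mathcal L_h$, then $\Gamma^\circ=\Gamma$.
\item[(b)] If $\Gamma$ and $\Gamma_1$ are $\kappa$-regular, then $\|(\Gamma^\circ)^{-1}\|\le2\kappa$, $\|\Gamma^\circ\|\le4\kappa^5$ and $\|\Gamma^\circ-\Gamma_1^\circ\|\le C_\kappa\|\Gamma-\Gamma_1\|_{[h]}$.
\item[(c)] If $\Gamma$ is $\kappa$-regular and $\|\Theta^\perp\|\le4\kappa$, then $\langle\Gamma^\circ-\Gamma,\Theta^\perp\rangle\ge\|\Theta^\perp\|_F^2/(32\kappa^2)$.
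\item[(d)] If $\Gamma\in\mathcal S(\kappa)$, then $\|\Gamma^\circ-\Gamma\|_F\le C_\kappa\|\Theta^\perp\|_F$ and $\|\Gamma^\circ-\Gamma\|\le C_\kappa\beta_h(\Theta)$.
\end{enumerate}
\end{lemma}

This gives step 1. Suppose that $\Sigma\in\mathcal S(K)$, $\Theta\in\mathcal L_h$ and $\|\Gamma-\Sigma\|_{[h]}\le1/(2K)$. Then $\Gamma=\Gamma^\circ$ is $2K$-regular, and $\|\Theta\|\le4K$. Writing $\Gamma-\Sigma=(\Gamma^\circ-\Sigma^\circ)+(\Sigma^\circ-\Sigma)$ and $\Theta-\Omega=\Theta(\Sigma-\Gamma)\Omega$, we obtain
\begin{equation}\label{eq:stable}
\|\Gamma-\Sigma\|\vee\|\Theta-\Omega\|\le C_K\bigl(\|\Gamma-\Sigma\|_{[h]}+\beta_h(\Omega)\bigr).
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\log p\le h\le n$. If $G$ is an $N\times d$ matrix of independent $N(0,1)$ entries, with $N\ge n$ and $d\le2h$, then $\|G^TG/N-I\|\le24t_h$ with probability at least $1-e^{-2h}$. Consequently, for $\Sigma\in\mathcal S(K)$,
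\[
P_\Sigma^n\bigl(\|S-\Sigma\|_{[h]}>24Kt_h\bigr)\le e^{-h}.
\]
\end{lemma}

For the remaining two lemmas, assume that $\Sigma\in\mathcal S(K)$ and
\begin{equation}\label{eq:standing}
A\ge200K^2,\qquad At\le1/(400K).
\end{equation}
In particular, $n=h/t^2\ge4$. By Lemma \ref{lem:conc}, the event
\begin{equation}\label{eq:event}
\mathcal E=\bigl\{\|S-\Sigma\|_{[g]}\le At_g/8\text{ for all }g\in\mathcal H\text{ with }g\ge h\bigr\}
\end{equation}
has probability at least $1-\sum_{g\ge h}e^{-g}\ge1-2e^{-h}$.

\begin{lemma}\label{lem:fit}
Assume \eqref{eq:standing}, and put $D=\|\Gamma-S\|_{[h]}$. On $\mathcal E$, for every symmetric $T$,
\[
\E_TD\le24At,\qquad\Pb_T(D>36At)\le e^{-h},\qquad\E_T\bigl[D\,\I\{D>1/(4K)\}\bigr]\le C_Kt^3.
\]
\end{lemma}

\begin{lemma}\label{lem:wide}
Assume \eqref{eq:standing}, and let $R$ exceed a constant that depends only on $K$. On $\mathcal E$, every configuration of wide spikes satisfies
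\[
\log\frac{Z(T)}{Z(0)}\le\frac{Aw}4+\frac n2\langle\Sigma^\circ-\Sigma,T\rangle-c_Kn\|T^\perp\|_F^2\,\I\{\|T^\perp\|\le8K\}.
\]
\end{lemma}

Lemmas \ref{lem:fit} and \ref{lem:wide} are steps 2 and 3. We derive the theorems in Section \ref{sec:pmain} and prove the lemmas in Sections \ref{sec:pcomp}--\ref{sec:pwide}.

\subsection{Proofs of the main results}\label{sec:pmain}

We start with two observations about wide spikes. Let their scales be $g_1,g_2,\dots$, and put $|T|=\sum_rt_{g_r}$. Since $g_r\ge Rh$, we have $ntt_{g_r}\le g_r/\sqrt R$. Hence, for symmetric $M$,
\begin{equation}\label{eq:dual}
|\langle M,T\rangle|\le\|M\|\,|T|,\qquad nt|T|\le w/\sqrt R.
\end{equation}
Next, assume \eqref{eq:standing}, and let $F$ be a set of nonempty configurations on which $Z(T)\le e^{Aw/2}Z(0)$. We claim that
\begin{equation}\label{eq:count}
\Pi(\xi\in F|X^n)\le e^{-h}.
\end{equation}
Indeed, keeping only the empty configuration in the denominator gives
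\[
\Pi(\xi\in F|X^n)\le\frac{Q[e^{Aw/2}\I\{\xi\ne\varnothing\}]}{Q(\xi=\varnothing)}=\prod_{g\in\mathcal H,\,g>h}\ \prod_{W\in\mathcal W_g}\bigl(1-e^{-Ag/2}\bigr)^{-1}-1.
\]
There are at most $p\le e^g$ windows of scale $g$, and $\sum_{g>h}e^{g-Ag/2}\le e^{-h}/4$. The right side is therefore at most $\exp(e^{-h}/2)-1\le e^{-h}$.

\subsubsection{Proof of Theorem \ref{thm:oracle}}

Let $h$ be the smallest number of the form $R^j\lceil\log p\rceil$ with $h\ge k$. Then $h\le Rk$ and $At\le\eps_k$. For $B$ large, it follows that $h\in\mathcal H$ and that \eqref{eq:standing} holds. Also $\beta_h(\Omega)\le t$.

We work on $\mathcal E$. Lemma \ref{lem:completion}(d) gives $\|\Sigma^\circ-\Sigma\|\le C_Kt$. By \eqref{eq:dual},
\[
\frac n2\bigl|\langle\Sigma^\circ-\Sigma,T\rangle\bigr|\le\frac{C_Kw}{2\sqrt R}\le\frac{Aw}4
\]
for $B$ large. Lemma \ref{lem:wide} now shows that $Z(T)\le e^{Aw/2}Z(0)$ for every configuration. By \eqref{eq:count}, there are no wide spikes with posterior probability at least $1-e^{-h}$. In that case $\Theta\in\mathcal L_h$, which gives the claim about the bandwidth.

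Given that there are no wide spikes, the posterior is $\Pb_0$. By Lemma \ref{lem:fit}, with conditional probability at least $1-e^{-h}$,
\[
\|\Gamma-\Sigma\|_{[h]}\le36At+At/8\le37At\le1/(2K).
\]
Then \eqref{eq:stable} yields $\|\Gamma-\Sigma\|\vee\|\Theta-\Omega\|\le C_K\eps_k$. We take $B\ge2KC_K$, so that
\begin{equation}\label{eq:final}
\|\Gamma-\Sigma\|\vee\|\Theta-\Omega\|\le\min\{B\eps_k,\ 1/(2K)\}.
\end{equation}
The exceptional probabilities, including that of $\mathcal E^c$, add up to at most $4e^{-h}\le4e^{-k}$. \qed

\subsubsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:inverse}, in both cases $\beta_k(\Omega)\le Ck^{-\alpha}$ for all $k$, with some $C\ge1$ depending only on $(\alpha,L,K)$. Take $k=\lceil C^2n\eps^2\rceil$, so that $k\ge n\eps^2\ge\log p$. If $\eps^2=p/n$, then $k\ge p$ and $\beta_k(\Omega)=0$. Otherwise $k\ge C^2n^{1/(2\alpha+1)}$, so $k^{2\alpha+1}\ge C^2n$ and $\beta_k(\Omega)\le\sqrt{k/n}$. Since $\eps_k$ is at most a constant times $\eps$, Theorem \ref{thm:oracle} applies for $\eps\le c$. \qed

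\subsubsection{Proof of Theorem \ref{thm:frob}}

By \eqref{eq:final}, we have $\Gamma\in\mathcal S(2K)$ outside a set of expected posterior probability at most $4e^{-k}$. Now let $h$ be the smallest scale with $h\ge k'$. Then $At\le\eps_{k'}$ and \eqref{eq:standing} holds. We work on the corresponding event $\mathcal E$. When $\Gamma\in\mathcal S(2K)$, we have $\|T^\perp\|=\|\Theta^\perp\|\le8K$.

Put $b^2=\sum_{|i-l|>k'}\omega_{il}^2$, so that $\|\Omega^\perp\|_F\le b$. The matrix $\Sigma^\circ-\Sigma$ vanishes on the windows. Hence Lemma \ref{lem:completion}(d) gives
\[
\langle\Sigma^\circ-\Sigma,T\rangle=\langle\Sigma^\circ-\Sigma,T^\perp\rangle\le C_Kb\|T^\perp\|_F.
\]
By Lemma \ref{lem:wide}, there is $C_K'$ such that $Z(T)\le e^{Aw/4}Z(0)$ whenever $\|T^\perp\|\le8K$ and $\|T^\perp\|_F>C_K'b$. Such configurations are nonempty, so by \eqref{eq:count} they have posterior probability at most $e^{-h}$. Averaging Lemma \ref{lem:fit} over $T$ shows that $D>36At$ also has posterior probability at most $e^{-h}$.

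Outside these sets, parts (b) and (d) of Lemma \ref{lem:completion} give
\begin{align*}
\|\Gamma-\Sigma\|_F&\le\|\Gamma-\Gamma^\circ\|_F+\sqrt p\,\|\Gamma^\circ-\Sigma^\circ\|+\|\Sigma^\circ-\Sigma\|_F\\
&\le C_K\bigl(\|T^\perp\|_F+\sqrt p\,At+b\bigr)\le C_K\bigl(\sqrt p\,\eps_{k'}+b\bigr).
\end{align*}
The total exceptional probability is at most $4e^{-k}+4e^{-h}\le8e^{-k'}$. \qed

\subsubsection{Proof of Theorem \ref{thm:conj}}

We use the clique marginals of the hyper inverse Wishart law [Dawid and Lauritzen (1993), Roverato (2000)]. For a window $W$ of size $d$, the posterior law of $(\Gamma_{WW})^{-1}$ is Wishart with $N=n+d+2$ degrees of freedom and scale matrix $(I+nS_{WW})^{-1}$. Equivalently,
\[
\Gamma_{WW}=V^{1/2}(G^TG/N)^{-1}V^{1/2},\qquad V=(I+nS_{WW})/N,
\]
with $G$ as in Lemma \ref{lem:conc}. With $P_\Sigma^n$-probability at least $1-e^{-k}$, all windows satisfy
\[
\|V-\Sigma_{WW}\|\le24Kt_k+\frac{1+K(d+2)}N\le29Kt_k.
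\]
With posterior probability at least $1-pe^{-2k}\ge1-e^{-k}$, all windows satisfy $\|G^TG/N-I\|\le24t_k$. If $c_K$ is small, these bounds imply $\|\Gamma-\Sigma\|_{[k]}\le C_Kt_k\le1/(2K)$. Since $\Theta\in\mathcal L_k$, the result follows from \eqref{eq:stable}. \qed

\subsection{The Markov completion}\label{sec:pcomp}

\begin{proof}[Proof of Lemma \ref{lem:completion}]
Put $\Theta^\circ=(\Gamma^\circ)^{-1}$ and $\Delta=\Gamma^\circ-\Gamma$. Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $\Lambda=(\Gamma^\circ)^{1/2}\Theta(\Gamma^\circ)^{1/2}$. The matrix $\Delta$ is orthogonal to $\mathcal L_h$, which contains $\Theta^\circ$ and $\Theta-\Theta^\perp$. Therefore
\begin{equation}\label{eq:monotone}
\langle\Delta,\Theta^\perp\rangle=\langle\Delta,\Theta-\Theta^\circ\rangle=\operatorname{tr}(\Delta\Theta\Delta\Theta^\circ)=\sum_i\frac{(\lambda_i-1)^2}{\lambda_i}.
\end{equation}
This proves (a).

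For (b), each coordinate lies in at most two windows, so \eqref{eq:completion} gives $\Theta^\circ\preceq2\kappa I$. To bound $\Gamma^\circ$, let $Y\sim N(0,\Gamma^\circ)$ and $U_b=(\Gamma_{B_bB_b})^{-1/2}Y_{B_b}$. By the Markov property, $U_b=H_bU_{b-1}+E_b$ with independent innovations $E_b$ of covariance $I-H_bH_b^T$; here $E_1=U_1$. The conditional covariance of $Y_{B_b}$ given $Y_{B_{b-1}}$ is a Schur complement of a window submatrix, and so is at least $\kappa^{-1}I$. It follows that $I-H_bH_b^T\succeq\kappa^{-2}I$ and $\|H_b\|\le1-\kappa^{-2}/2$. With $H$ the block subdiagonal matrix formed by the $H_b$, we have $U=(I-H)^{-1}E$ and $\|(I-H)^{-1}\|\le2\kappa^2$. Thus $\|\operatorname{Cov}(U)\|\le4\kappa^4$ and $\|\Gamma^\circ\|\le4\kappa^5$.

The odd windows, the even windows and the blocks are three families of disjoint sets. Hence \eqref{eq:completion} gives
\[
\|(\Gamma^\circ)^{-1}-(\Gamma_1^\circ)^{-1}\|\le3\kappa^2\|\Gamma-\Gamma_1\|_{[h]}.
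\]
Multiplying by $\Gamma^\circ$ and $\Gamma_1^\circ$ on the two sides completes (b).

For (c), note that for $\lambda>0$ and $|x|\le1/2$,
\[
x(\lambda-1)\le(\lambda-1)^2/\lambda+x^2.
\]
For $\lambda\le2$ this follows from $2xy\le x^2+y^2$, and for $\lambda>2$ from $(\lambda-1)/\lambda>1/2$. Let $\tau=1/(16\kappa^2)$ and $M=\tau(\Theta^\circ)^{1/2}\Theta^\perp(\Theta^\circ)^{1/2}$. By (b), $\|M\|\le1/2$ and $\|M\|_F^2\le\tau\|\Theta^\perp\|_F^2/4$. Apply the scalar inequality to the diagonal of $M$ in an eigenbasis of $\Lambda$, and use \eqref{eq:monotone}:
\[
\tau\|\Theta^\perp\|_F^2=\tau\langle\Theta^\perp,\Theta-\Theta^\circ\rangle=\langle M,\Lambda-I\rangle\le\langle\Delta,\Theta^\perp\rangle+\frac\tau4\|\Theta^\perp\|_F^2.
\]
This proves (c).

For (d), \eqref{eq:monotone} and (b) give $\|\Delta\|_F^2/(4\kappa^6)\le\|\Delta\|_F\|\Theta^\perp\|_F$, which is the first bound. The second follows from (b) if $\beta_h(\Theta)>1/(2\kappa)$. Otherwise choose $\Theta_1\in\mathcal L_h$ with $\|\Theta-\Theta_1\|\le\beta_h(\Theta)$. Then $\Gamma_1=\Theta_1^{-1}$ lies in $\mathcal S(2\kappa)$, and it satisfies $\Gamma_1^\circ=\Gamma_1$ and $\|\Gamma-\Gamma_1\|\le2\kappa^2\beta_h(\Theta)$. By (b),
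\[
\|\Gamma^\circ-\Gamma\|\le\|\Gamma^\circ-\Gamma_1^\circ\|+\|\Gamma_1-\Gamma\|\le C_\kappa\beta_h(\Theta).\qedhere
\]
\end{proof}

\subsection{Fitting the windows}\label{sec:pfit}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
By the bounds on the extreme singular values of a Gaussian matrix [Vershynin (2012), Corollary 5.35], with probability at least $1-2e^{-v^2/2}$,
\[
\|G^TG/N-I\|\le2x+x^2,\qquad x=(\sqrt d+v)/\sqrt N.
\]
Take $v^2=6h$. Then $x\le4t_h$ and $t_h\le1$, which gives the first claim. For the second, whiten the data on each window and take a union bound over at most $p\le e^h$ windows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fit}]
Fix $W\in\mathcal W_h$, and let $\nu$ be the law of one spike on $(h,W)$. Since $Q(N_{h,W}=m+1)=e^{-Ah}Q(N_{h,W}=m)$,
\[
Z(T)\ge Q\bigl[f(\Theta_0+T)\I\{N_{h,W}\ge1\}\bigr]=e^{-Ah}\,Q\int f(\Theta_0+T+a)\,d\nu(a).
\]
Restrict the last expectation to $\Theta_0+T\succ0$ and divide by $Z(T)$. This gives
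\begin{equation}\label{eq:shift}
\E_T\int\frac{f(\Theta+a)}{f(\Theta)}\,d\nu(a)\le e^{Ah}.
\end{equation}
For $\Theta\succ0$ and $a=\zeta tuu^T$, the matrix determinant lemma gives
\[
\frac{f(\Theta+a)}{f(\Theta)}=\bigl(1+\zeta t\,u^T\Gamma u\bigr)_+^{n/2}\exp\Bigl(-\frac n2\zeta t\,u^TSu\Bigr).
\]

Let $D_W=\|(\Gamma-S)_{WW}\|$. Choose a sign $\zeta$ and a unit vector $v$ supported in $W$ with $\zeta v^T(\Gamma-S)v=D_W$. Every unit vector $u$ supported in $W$ with $\|u-v\|\le1/4$ satisfies $\zeta u^T(\Gamma-S)u\ge D_W/2$. The sphere is covered by $9^{|W|}$ caps of radius $1/4$, so these pairs $(\zeta,u)$ have $\nu$-probability at least $9^{-2h}/2\ge e^{-6h}$.

For such a pair, put $x=\zeta tu^TSu$. On $\mathcal E$ we have $|x|\le2Kt\le1/2$, and hence $(1+x)e^{-x}\ge e^{-x^2}$. Therefore
\[
\frac{f(\Theta+a)}{f(\Theta)}\ge\bigl\{(1+x+tD_W/2)e^{-x}\bigr\}^{n/2}\ge e^{-2K^2h}(1+tD_W/3)^{n/2}.
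\]
Insert this in \eqref{eq:shift} and sum over at most $e^h$ windows. Since $A\ge7+2K^2$,
\begin{equation}\label{eq:moment}
\E_T(1+tD/3)^{n/2}\le e^{2Ah}.
\end{equation}

The three claims follow from \eqref{eq:moment}. By Jensen's inequality, $1+t\E_TD/3\le e^{4At^2}\le1+8At^2$, which is the first. By Markov's inequality and $\log(1+y)\ge y/2$ on $[0,1]$,
\[
\Pb_T(D>36At)\le e^{2Ah}(1+12At^2)^{-n/2}\le e^{-Ah},
\]
which gives the second. For the third, put $c=1/(4K)$. When $D>c$, split the power $n/2$ into two halves and use Bernoulli's inequality on one of them:
\[
(1+tD/3)^{n/2}\ge\frac{ntD}{12}\,e^{ntc/24}.
\]
By \eqref{eq:standing}, $2Ah\le ntc/48$. Hence
\[
\E_T[D\,\I\{D>c\}]\le\frac{12}{nt}e^{-ntc/48}\le\frac{C_K}{(nt)^3}\le C_Kt^3,
\]
where the last step uses $nt^2=h\ge1$.
\end{proof}

\subsection{The cost of wide spikes}\label{sec:pwide}

\begin{proof}[Proof of Lemma \ref{lem:wide}]
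We interpolate between $0$ and $T$. On the positive definite cone, the gradient of $f$ is $(n/2)f(\Theta)(\Gamma-S)$. Since $n\ge4$, it tends to zero at the boundary of the cone, and it grows at most polynomially in $\|\Theta\|$. We may therefore differentiate under the expectation. For $0<s\le1$,
\begin{equation}\label{eq:derivative}
\frac2n\frac{d}{ds}\log Z(sT)=\langle\Sigma-S,T\rangle+\langle\Sigma^\circ-\Sigma,T\rangle+\E_{sT}\langle\Gamma-\Sigma^\circ,T\rangle.
\end{equation}
A spike of scale $g$ is supported in a window of that scale. On $\mathcal E$, it contributes at most $At_g^2/8$ to the first term, so
\begin{equation}\label{eq:noise}
\frac n2\langle\Sigma-S,T\rangle\le\frac{Aw}{16}.
\end{equation}

For the last term of \eqref{eq:derivative}, consider the event $H=\{D\le1/(4K)\}$. By Lemma \ref{lem:fit} and \eqref{eq:standing}, $\Pb_{sT}(H)\ge1-96KAt\ge1/2$. On $H$ we have $\|\Gamma-\Sigma\|_{[h]}\le D+At\le1/(2K)$, so $\Gamma$ is $2K$-regular. Since $\Theta_0\in\mathcal L_h$, we also have $\Theta^\perp=sT^\perp$. Put
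\[
V=\|T^\perp\|_F^2\,\I\{\|T^\perp\|\le8K\}.
\]
Parts (a) and (c) of Lemma \ref{lem:completion} give
\[
\langle\Gamma-\Gamma^\circ,T\rangle=-s^{-1}\langle\Gamma^\circ-\Gamma,\Theta^\perp\rangle\le-c_KsV.
\]
Part (b) and \eqref{eq:dual} give $\langle\Gamma^\circ-\Sigma^\circ,T\rangle\le C_K(D+At)|T|$. Adding the two bounds and using $\E_{sT}D\le24At$,
\begin{equation}\label{eq:good}
\E_{sT}\bigl[\langle\Gamma-\Sigma^\circ,T\rangle\I_H\bigr]\le C_KAt|T|-c_KsV/2.
\end{equation}

On $H^c$ a crude bound suffices. The direction $u$ of a wide spike of scale $g$ meets at most $2g/h\le2/t^2$ blocks of size $h$. Split $u$ into its restrictions $u_b$ to these blocks. By the Cauchy--Schwarz inequality,
\[
u^T\Gamma u\le\Bigl(\sum_b\|\Gamma^{1/2}u_b\|\Bigr)^2\le\frac2{t^2}\|\Gamma\|_{[h]}\le\frac2{t^2}(D+2K).
\]
As $\|\Sigma^\circ\|\le4K^5$ and $D>1/(4K)$, we get $|\langle\Gamma-\Sigma^\circ,T\rangle|\le C_KD|T|/t^2$ on $H^c$. The third claim of Lemma \ref{lem:fit} then gives
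\begin{equation}\label{eq:bad}
\E_{sT}\bigl[\langle\Gamma-\Sigma^\circ,T\rangle\I_{H^c}\bigr]\le C_Kt|T|.
\end{equation}

Insert \eqref{eq:noise}--\eqref{eq:bad} in \eqref{eq:derivative}, integrate over $s$ and use \eqref{eq:dual}:
\[
\log\frac{Z(T)}{Z(0)}\le\Bigl(\frac1{16}+\frac{C_K}{\sqrt R}\Bigr)Aw+\frac n2\langle\Sigma^\circ-\Sigma,T\rangle-c_KnV.
\]
The constant $C_K$ depends on neither $A$ nor $R$. The lemma follows once $\sqrt R\ge8C_K$.
\end{proof}

\subsection{Decay of the inverse}\label{sec:inverse}

\begin{proof}[Proof of Proposition \ref{prop:inverse}]
Let $U=I-\Sigma/K$ and $\rho=1-K^{-2}$. Then $\|U\|\le\rho$ and $\Omega=K^{-1}\sum_{m\ge0}U^m$. Let $U_h$ be $U$ with the entries $|i-l|>h$ set to zero. For the first claim, let $\|\cdot\|_\star$ be the spectral norm and $\gamma=\alpha$. For the second, let $\|\cdot\|_\star=p^{-1/2}\|\cdot\|_F$ and $\gamma=\alpha+1/2$. In both cases,
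\[
\|U-U_h\|\le Ch^{-\alpha},\qquad\|U-U_h\|_\star\le Ch^{-\gamma}.
\]
Choose an integer $h_0$ such that $\|U_h\|\le\bar\rho=(1+\rho)/2$ for all $h\ge h_0$.

For $1\le m\le k/h_0$, take $h=\lfloor k/m\rfloor$. Then $U_h^m$ is symmetric with bandwidth at most $k$, and a telescoping sum gives
\[
\|U^m-U_h^m\|_\star\le Cm\bar\rho^{\,m-1}(2m/k)^\gamma.
\]
For $m>k/h_0$, approximate $U^m$ by zero, with error at most $\rho^m\le\rho^m(mh_0/k)^\gamma$. Summing over $m$ produces a symmetric matrix of bandwidth $k$ within a constant times $k^{-\gamma}$ of $\Omega$ in the norm $\|\cdot\|_\star$. This proves both claims, since truncation is the best banded approximation in the Frobenius norm.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Banerjee, S. and Ghosal, S. (2014). Posterior convergence rates for estimating large precision matrices using graphical models. \emph{Electron. J. Stat.} 8 2111--2137.
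\item Bickel, P. J. and Levina, E. (2008). Regularized estimation of large covariance matrices. \emph{Ann. Statist.} 36 199--227.
\item Cai, T. T. and Yuan, M. (2012). Adaptive covariance matrix estimation through block thresholding. \emph{Ann. Statist.} 40 2014--2042.
\item Cai, T. T., Zhang, C.-H. and Zhou, H. H. (2010). Optimal rates of convergence for covariance matrix estimation. \emph{Ann. Statist.} 38 2118--2144.
\item Carvalho, C. M., Massam, H. and West, M. (2007). Simulation of hyper-inverse Wishart distributions in graphical models. \emph{Biometrika} 94 647--659.
\item Castillo, I. (2014). On Bayesian supremum norm contraction rates. \emph{Ann. Statist.} 42 2058--2091.
\item Dawid, A. P. and Lauritzen, S. L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. \emph{Ann. Statist.} 21 1272--1317.
\item Dempster, A. P. (1972). Covariance selection. \emph{Biometrics} 28 157--175.
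\item Gao, C. and Zhou, H. H. (2015). Rate-optimal posterior contraction for sparse PCA. \emph{Ann. Statist.} 43 785--818.
\item Gao, C. and Zhou, H. H. (2016). Bernstein--von Mises theorems for functionals of the covariance matrix. \emph{Electron. J. Stat.} 10 1751--1806.
\item Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28 500--531.
\item Gr\"ochenig, K. and Klotz, A. (2010). Noncommutative approximation: Inverse-closed subalgebras and off-diagonal decay of matrices. \emph{Constr. Approx.} 32 429--466.
\item Hoffmann, M., Rousseau, J. and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. \emph{Ann. Statist.} 43 2259--2295.
\item Hu, A. and Negahban, S. (2017). Minimax estimation of bandable precision matrices. arXiv:1710.07006.
\item Jaffard, S. (1990). Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 461--476.
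\item Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford Univ. Press.
\item Lee, K. and Lee, J. (2018). Optimal Bayesian minimax rates for unconstrained large covariance matrices. \emph{Bayesian Anal.} 13 1215--1233.
\item Lee, K. and Lee, J. (2021). Estimating large precision matrices via modified Cholesky decomposition. \emph{Statist. Sinica} 31 173--196.
\item Lee, K., Lee, K. and Lee, J. (2023). Post-processed posteriors for banded covariances. \emph{Bayesian Anal.} 18. arXiv:2011.12627.
\item Maleki, A., Sen, S., Balakrishnan, S. et al. (2026). High-dimensional statistics: Reflections on progress and open problems. arXiv:2605.05076.
\item Nguyen, X. X. and Zessin, H. (1979). Integral and differential characterizations of the Gibbs process. \emph{Math. Nachr.} 88 105--115.
\item Roverato, A. (2000). Cholesky decomposition of a hyper inverse Wishart matrix. \emph{Biometrika} 87 99--112.
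\item Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing} 210--268. Cambridge Univ. Press.
\item Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans. Inform. Theory} 55 2183--2202.
\end{list}

\end{document}
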